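\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\Pr#1{{\mathbf P\bigl[{#1}\bigr]}}
\def\E{{\mathbf E}\,}
\def\Fb{\overline F}
\def\Rp{{\mathbb R_+^3}}

\begin{document}

\title{Larger edge-cuts in cubic graphs with large girth and in random cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every cubic graph of sufficiently large girth has a random edge-cut that contains each edge with probability at least $0.914$. The best previous constants were $0.912$, obtained by numerical integration, and $0.9127$, obtained as a statistical confidence bound. Our proof uses neither tool. It follows that $n$-vertex cubic graphs of large girth have an edge-cut of size at least $1.371n$ and fractional cut covering number at most $1.0941$. The same construction gives a bisection with at most $0.129n$ edges. The bounds on edge-cuts and bisections also hold asymptotically for random cubic graphs.
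\end{abstract}

\section{Introduction}
If the vertices of a graph are colored red and blue, the red-blue edges form an {\em edge-cut}. We study how large a fraction of the edges can be cut in every cubic graph without short cycles.

Kardo\v s, Kr\'al' and Volec~\cite{KKV} constructed a random edge-cut in such graphs that contains each edge with probability at least $0.88672$. This gives an edge-cut of size $1.33008n$, where $n$ is the number of vertices, and Cs\'oka~\cite{Cs} obtained $1.34105n$. Cs\'oka, Gerencs\'er, Harangi and Vir\'ag~\cite{CGHV} used Gaussian waves to find an induced bipartite subgraph on $0.86n$ vertices, and on $0.868n$ vertices with the help of numerical integration. Gamarnik and Li~\cite{GL} turned such subgraphs into edge-cuts. As Farhi, Gutmann, Ranard and Villalonga~\cite{FGRV} pointed out, these two results together give the fraction $0.912$.

Most recently, Morone, Rawat and Sels~\cite{MRS} sampled the output of a local algorithm that works for girth at least $66$. They estimate its cut fraction as $0.9132$ and report the lower bound $0.9127$ at confidence level $1-10^{-7}$. In the other direction, Harangi's bound for random cubic graphs~\cite{Ha} shows that no fraction above $0.9239$ can be guaranteed.

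A bound that holds for each edge separately also controls the {\em fractional cut covering number} of \v S\'amal~\cite{Sa}. This is the least total weight of a non-negative weighting of edge-cuts that covers every edge with weight at least one.

\section{New results}
Our main result is the next theorem.

\begin{theorem}\label{thm-main}
There is an integer $g_0$ such that every cubic graph of girth at least $g_0$ has a random edge-cut that contains each edge with probability at least $0.914$.
\end{theorem}

The constant exceeds both the confidence bound and the point estimate of~\cite{MRS}. In contrast to~\cite{KKV,MRS}, we do not compute a value of $g_0$.

We state four corollaries before giving the proof. The first follows by taking expectations and then deleting one end vertex of every uncut edge.

\begin{corollary}
Every $n$-vertex cubic graph of girth at least $g_0$ has an edge-cut of size at least $1.371n$ and an induced bipartite subgraph on at least $0.871n$ vertices.
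\end{corollary}

The next two are derived as in~\cite{KKV}.

\begin{corollary}\label{cor-sub}
Theorem~\ref{thm-main} holds for all graphs with maximum degree at most three and girth at least $g_0$. Their fractional cut covering number is at most $1.0941$.
\end{corollary}
\begin{proof}
Such a graph is a subgraph of a cubic graph of girth at least $g_0$, see~\cite[Section 2]{KKV}. Restrict the random edge-cut to it. For the covering, weight each edge-cut by its probability divided by $0.914$.
\end{proof}

\begin{corollary}
Asymptotically almost surely (a.a.s.), the maximum edge-cut of a random $n$-vertex cubic graph has at least $1.371n-o(n)$ edges.
\end{corollary}
\begin{proof}
There are a.a.s.\ $o(n)$ cycles shorter than $g_0$, see~\cite{Wo}. Delete an edge of each and apply Corollary~\ref{cor-sub}.
\end{proof}

The last corollary follows from the construction, and we prove it at the end of the paper. A {\em bisection} is an edge-cut with color classes of equal size. Lichev and Mitsche~\cite{LM} found one with at most $0.139822n$ edges in random cubic graphs, and the computation in~\cite{CGHV} can be adapted to give $0.132n$.

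\begin{corollary}\label{cor-bis}
Every $n$-vertex cubic graph of sufficiently large girth has a bisection with at most $0.129n$ edges. The same holds a.a.s.\ for a random cubic graph.
\end{corollary}

\section{Structure of the proof}
We work on the infinite cubic tree $T$ and begin as in~\cite{CGHV}, coloring the vertices by the sign of a Gaussian wave. The uncut edges then form disjoint paths. If $C$ is a minimum vertex cover of these paths, the coloring can be repaired at the cost of at most one uncut edge per vertex of $C$. This is the construction behind the bound $0.912$, and our estimates show that it already gives $0.9127$.

To go further, we use the fact that a vertex of $C$ costs nothing if all its cut edges lead to other vertices of $C$. Local moves of this kind are familiar from approximation algorithms for cubic graphs~\cite{HLZ}. A path with an odd number of edges has more than one minimum cover, and we choose the covers so that many vertices of $C$ become free. Different vertices compete for these choices. The main new step is to bound the loss caused by this competition.

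The procedure is described in Section~\ref{sect-proc}, and the competition is analyzed in Section~\ref{sect-branch}. Section~\ref{sect-int} reduces the gain to five three-dimensional integrals, which are bounded from below in closed form in Section~\ref{sect-num}. Every numerical value is obtained by evaluating elementary functions and the normal distribution function.

\section{Detailed description}\label{sect-proc}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $Z$ be a standard normal variable. We write
\[
\beta=\sqrt{2/\pi},\qquad F(x)=2\Phi(x)-1,\qquad \Fb(x)=1-F(x).
\]
We need the following facts from~\cite[Theorems 3 and 4, Sections 2 and 3]{CGHV}, rescaled to variance $12$.

\begin{proposition}\label{prop-wave}
There is a centered Gaussian process $(X_v)$ on $T$, invariant under automorphisms, with variance $12$ and correlations $-2\sqrt2/3$ and $5/6$ at distances one and two, that has the following properties.
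\begin{enumerate}
\item It can be generated outwards from any edge. If $u$ is reached from $v$, the other two neighbors of $u$ receive the values $-\sqrt2X_u-X_v/2\pm Z_u$, where $Z_u$ is a new independent standard normal variable.
\item It is a limit in distribution of processes $\sum_u\alpha_{d(u,v)}Z_u$, where the $Z_u$ are independent standard normal variables and only finitely many $\alpha_k$ are non-zero.
\end{enumerate}
\end{proposition}

Color $v$ red if $X_v>0$ and blue otherwise. An edge is {\em good} if it is red-blue in this coloring and {\em bad} otherwise. The {\em height} of $v$ is $|X_v|$. Seen from $v$, the {\em signed height} of a neighbor is its height if the edge is good and minus its height if the edge is bad. The three signed heights sum to $2\sqrt2|X_v|$, so no vertex has three bad edges. Thus the bad edges form disjoint paths, which we call {\em chains}. A vertex is an {\em end} if it has one bad edge and an {\em inner vertex} if it has two.

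For an edge $vu$, the {\em branch} at $u$ is the component of $T-v$ containing $u$. Suppose that $v$ and $u$ have heights $a$ and $h$. Then the two children of $u$ in the branch have signed heights $\mu\pm Z_u$, where the {\em drift} $\mu$ is
\[
\sqrt2h+a/2\ \mbox{ if $vu$ is bad},\qquad \sqrt2h-a/2\ \mbox{ if $vu$ is good}.
\]
Hence the following rules hold.
\begin{itemize}
\item If $\mu\ge0$, both edges to the children are good with probability $F(\mu)$. Otherwise exactly one is bad. The height $s$ of that child has density $2\varphi(s+\mu)$, and the other child has height $2\mu+s$.
\item If $\mu<0$, both edges are bad with probability $F(|\mu|)$. Otherwise exactly one is good, and the height $s$ of that child has density $2\varphi(s+|\mu|)$.
\end{itemize}
Define
\[
U(\mu,\xi)=\int_0^\infty2\varphi(s+\mu)\,\Fb(\sqrt2s+\xi)\,ds .
\]
With $\omega=\arctan(1/\sqrt2)$, we have $U(0,0)=2\omega/\pi=0.39182\ldots$. A chain that enters $u$ from $v$ continues for at least two more edges with probability $U(\mu,h/2)\le U(0,0)$. So almost surely all chains are finite.

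A vertex $v$ on a chain is a {\em center} if every neighbor $w$ joined to it by a good edge is an end and satisfies $\sqrt8|X_w|\ge|X_v|$. The inequality says that the drift at $w$ is non-negative. These neighbors $w$ are the {\em wings} of $v$. The {\em rank} of an end is $2$ if it is a center, $1$ if it is a wing but not a center, and $0$ otherwise.

Give every vertex two independent labels, uniform in $[0,1]$. The procedure has three steps.
\begin{enumerate}
\item Form a set $C$ by taking one of the two bipartition classes of each chain. If the chain has an even number of edges, take the smaller class. Otherwise take the class containing the end with the larger first label. There is one exception: if the chain is a single edge whose ends have different ranks, take the end of higher rank.
\item Let $S$ be the set of centers that lie in $C$ together with all their wings. Switch the colors of the vertices of $S$.
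\item Uncolor $C\setminus S$, and recolor its vertices in increasing order of their second labels. Each takes the color that is less frequent among its currently colored neighbors, or its original color in case of a tie.
\end{enumerate}
Step 3 is well defined, because almost surely there is no infinite path with decreasing labels.

Let $n_{2k}$ be the probability that a given vertex is the middle vertex of a chain with $2k$ edges.

\begin{proposition}\label{prop-cost}
The probability $p$ that a given edge is uncut after the procedure satisfies
\[
\frac32\,p\le\frac3{4\pi}\arccos\frac56-\frac{n_2+n_4+n_6}2-\Pr{v\in S}.
\]
\end{proposition}
\begin{proof}
Every bad edge has exactly one vertex in $C$. After Step 2, consider an edge that avoids $C\setminus S$. If it has no vertex or both vertices in $S$, it is good and it is still cut. If it has exactly one vertex in $S$, it is bad, because good edges from $S$ lead to $C$. Such an edge has become cut. In Step 3, each vertex creates at most one uncut edge. The mass transport principle on $T$ gives $\frac32p\le\Pr{v\in C}-\Pr{v\in S}$.

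A vertex lies on a chain exactly when its neighbors do not all have the same color. In that case, two of the three pairs of neighbors have different colors. Each pair does so with probability $\frac1\pi\arccos\frac56$, so a vertex lies on a chain with probability $\frac3{2\pi}\arccos\frac56$. The set $C$ contains half of the vertices of each chain, less $1/2$ if the chain has an even number of edges. Another application of mass transport gives the bound.
\end{proof}

We return to finite graphs in the standard way.

\begin{proposition}\label{prop-local}
For every $\varepsilon>0$ there are an integer $R$ and a randomized coloring rule of radius $R$ for cubic graphs with the following property. If the $R$-neighborhood of an edge is a tree, each coloring of its two vertices has probability within $\varepsilon$ of its probability under the procedure on $T$.
\end{proposition}
\begin{proof}
Approximate the indicator that $v$ is finally red, within $\varepsilon/4$ in $L^1$, by a continuous $[0,1]$-valued function $g_v$ of the values and labels in a ball around $v$. By averaging, we may assume that $g_v$ is invariant under automorphisms of the ball. Color each $v$ red with probability $g_v$, independently. The probability of a coloring of an edge changes by at most $\varepsilon/2$, and it is now the expectation of a bounded continuous function. By Proposition~\ref{prop-wave}, we can replace $X$ by a linear process of finite range with a further error of at most $\varepsilon/2$.
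\end{proof}

\section{Branch lemmas}\label{sect-branch}
We first recall how Gaussian integrals over orthants are evaluated. Let $R$ be a positive definite $k\times k$ matrix with non-negative entries and determinant $D$, and put $\langle g\rangle=\int_{\mathbb R_+^k}g(x)e^{-x^TRx/2}dx$. For $k=2$ and $k=3$, polar coordinates show that $\langle1\rangle$ equals, respectively,
\begin{equation}\label{eq-orth}
\begin{gathered}
\frac1{\sqrt D}\arccos\frac{R_{12}}{\sqrt{R_{11}R_{22}}},\\
\sqrt{\frac{2\pi}D}\arctan\frac{\sqrt D}{\sqrt{R_{11}R_{22}R_{33}}+R_{12}\sqrt{R_{33}}+R_{13}\sqrt{R_{22}}+R_{23}\sqrt{R_{11}}}.
\end{gathered}
\end{equation}
Moments are obtained from integration by parts:
\begin{equation}\label{eq-parts}
\langle(Rx)_i\,g\rangle=\langle\partial_ig\rangle+\int_{x_i=0}g\,e^{-x^TRx/2}.
\end{equation}

Now fix a bad edge $vu$ and condition on the heights $a$ of $v$ and $h$ of $u$. Let $m=\sqrt2h+a/2$, so that $u$ is an end with probability $F(m)$. Let $L(h,a)$ be the probability that the chain continues beyond $u$ for exactly two edges. Let $p_r$ be the probability that $u$ is an end of rank $r$. All these events are determined by the branch at $u$.

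\begin{lemma}\label{lem-L}
$L(h,a)\ge0.2454\exp\bigl(-0.386m-0.6942h-m^2/2-h^2/8\bigr)$.
\end{lemma}
\begin{proof}
Let $b$ and $s$ be the heights of the next two vertices of the chain, and put $z=s+\sqrt2b$. Then
\begin{align*}
L&=\int_{\mathbb R_+^2}4\varphi(b+m)\varphi(z+h/2)F(\sqrt2s+b/2)\,db\,ds\\
&=e^{-m^2/2-h^2/8}\int e^{-mb-hz/2}\,d\lambda ,
\end{align*}
where $\lambda$ has density $4\varphi(b)\varphi(z)F(\sqrt2s+b/2)$. Write $F(x)=1-\int_0^\infty2\varphi(t+x)\,dt$ and use (\ref{eq-orth}) and (\ref{eq-parts}). To six decimals, the integrals of $1$, $b$ and $z$ with respect to $\lambda$ are
\[
0.391827-0.146387,\quad0.146414-0.051690,\quad0.460659-0.119938 .
\]
So $\lambda$ has mass at least $0.2454$, and the means of $b$ and $z$ are at most $0.386$ and $1.3884$. Jensen's inequality finishes the proof.
\end{proof}

\begin{lemma}[Competition lemma]\label{lem-comp}
We have
\[
p_2\le L,\qquad2p_2-L\le0.085\,(1-a)_+,\qquad p_1\le0.152\,e^{-0.45a}.
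\]
\end{lemma}
\begin{proof}
The function $\varphi(x)/\Phi(-x)$ is convex~\cite{Sam}, with value $\beta$ and slope $2/\pi$ at zero. Hence $\Fb(x)\le\exp(-\beta x-x^2/\pi)$ for $x\ge0$.

Put $M=3h/2+a/\sqrt2$. If $u$ is an end, the drifts at its children are $M\pm\sqrt2Z_u$. For rank $2$, both drifts must be non-negative and both children must be ends. With $k=\sqrt{1+8/\pi}$, we get
\begin{align*}
p_2&\le\int_{-M/\sqrt2}^{M/\sqrt2}\varphi(z)\Fb(M+\sqrt2z)\Fb(M-\sqrt2z)\,dz\\
&\le\frac{F(kM/\sqrt2)}k\,e^{-2\beta M-2M^2/\pi}=:t(M).
\end{align*}
Since $F(x)\le\beta x$, we have $t(M)\le\pi^{-1/2}Me^{-2\beta M-2M^2/\pi}\le0.11$.

Substitute $h=(2M-\sqrt2a)/3$ in Lemma~\ref{lem-L} and use $M\ge a/\sqrt2$. This gives
\[
L\ge l(M)\,e^{0.39a+a^2/8},\qquad\mbox{where }\ l(M)=0.2454\,e^{-0.827M-M^2/2}.
\]
As $F$ is log-concave, $\log(t/l)$ has second derivative less than $-1/4$. At $M=0.74$ we have $t/l<0.7681$ and $|(\log(t/l))'|<0.01$. Therefore $l\ge1.3\,t$ everywhere, and $L\ge1.3(1+0.39a+0.2a^2)p_2$. This proves the first inequality. It also proves the second, because
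\[
2p_2-L\le0.11\,(0.7-0.507a-0.26a^2)_+\le0.085\,(1-a)_+ .
\]

We turn to $p_1$. The function $U$ is log-concave on $\mathbb R^2$, since marginals of log-concave functions are log-concave~\cite{Pr}. The tangent plane of $\log U$ at the origin gives
\begin{equation}\label{eq-U}
U(\mu,\xi)\le\frac{2\omega}\pi\,e^{-\kappa_1\mu-\kappa_2\xi},
\end{equation}
where $\kappa_1=\frac{1-\cos\omega}{\beta\omega}\approx0.37367$ and $\kappa_2=\frac{\sin\omega}{\beta\omega}\approx1.17567$.

If $u$ is a wing, then a child joined to $u$ by a good edge is a center. The heights $c$ of the children joined by good edges have total density $2\varphi(m-c)$. The drift at such a child is $\mu=\sqrt2c-h/2\ge-h/2$. The child can be an inner vertex only if $\mu<0$, and then this has probability $F(|\mu|)\le\beta|\mu|$. By (\ref{eq-U}), it is both an end and a center with probability at most
\begin{align*}
U(\mu,2\sqrt2\mu-c/2)&\le0.3919\,e^{0.208h-3.283\mu}&&\mbox{if }\mu\ge0,\\
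U(|\mu|,-c/2)&\le0.3919\,e^{0.208h-0.789|\mu|}&&\mbox{if }\mu<0 .
\end{align*}
Apply the inequality $\varphi(x)\le\varphi(0)e^{0.405-0.9x}$ to $m-c=3h/\sqrt8+a/2-\mu/\sqrt2$, and integrate with $dc=d\mu/\sqrt2$. In the term $\beta|\mu|$, bound $e^{0.9\mu/\sqrt2}$ by $1$. The result is $p_1\le0.846\,e^{-0.45a}w(h)$, where
\[
w(h)=0.4231\,e^{-0.746h}-0.2749\,e^{-1.46h}+0.1\,h^2e^{-0.954h}.
\]
For $h\ge2.1$, the two positive terms are decreasing and their sum is less than $0.15$. On $[0,2.1]$ we have $w''\ge-0.63$, and $w\le0.1774$ at the multiples of $0.1$, the largest value being at $0.8$. Hence $w\le0.179$, which proves the third inequality.
\end{proof}

For $r\in\{1,2\}$, let $W_r(vu)$ be the event that one of the following holds:
\begin{itemize}
\item $u$ is an end of rank less than $r$;
\item $u$ is an end of rank $r$ and has a smaller first label than $v$;
\item the chain stops exactly two edges beyond $u$, at a vertex with a smaller first label than $v$.
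\end{itemize}
If $v$ is an end of rank at least $r$, then $W_r(vu)$ implies $v\in C$. Given $X_v$ and $X_u$, the event depends only on the branch at $u$ and the first label of $v$. Lemma~\ref{lem-comp} gives
\begin{align}
\Pr{W_2(vu)}&=F(m)-p_2/2+L/2\ge F(m),\label{eq-W2}\\
\Pr{W_1(vu)}&=F(m)-p_2-p_1/2+L/2\nonumber\\
&\ge F(m)-0.076\,e^{-0.45a}-0.0425\,(1-a)_+ .\label{eq-W1}
\end{align}

\begin{lemma}[Wing lemma]\label{lem-wing}
Let $vw$ be a good edge such that $w$ has height $y$ and drift $\mu\ge0$. The conditional probability that $w$ is an end, and that $W_1(wu)$ holds for its bad edge $wu$, is at least
\[
\Gamma(\mu,y):=0.4192\exp\bigl(-0.5252\mu-\mu^2/2+y/4-y^2/40\bigr).
\]
\end{lemma}
\begin{proof}
Integrating (\ref{eq-W1}) over the height of $u$, we see that the probability is at least
\begin{equation}\label{eq-wing}
\Fb(\mu)\bigl(1-0.076\,e^{-0.45y}-0.0425\,(1-y)_+\bigr)-U(\mu,y/2).
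\end{equation}
We first compare $U(\mu,y/2)$ with $\Fb(\mu)$. Let $\rho$ be the length of a standard normal vector in the plane. Let $\theta$ and $\theta'$ be uniform in $[0,\omega]$ and $[0,\pi/2]$, independent of $\rho$. Then $\Fb(\mu)=e^{-\mu^2/2}\psi(\mu)$, where
\[
\psi(\mu)=\E e^{-\mu|Z|}=\E e^{-\mu\rho\cos\theta'}.
\]
Put $V=\sin\theta+\cos\theta/\sqrt8$. Since $\mu\le\sqrt2y$, polar coordinates give
\[
U(\mu,y/2)=\frac{2\omega}\pi e^{-\mu^2/2-y^2/8}\,\E e^{-\rho(\mu\sin\theta+\frac y2\cos\theta)}\le\frac{2\omega}\pi e^{-\mu^2/2-y^2/8}\,\E e^{-\mu\rho V}.
\]
The variable $V$ lies in $[0.353,0.867]$ and has the same mean as $\gamma\cos\theta'$, where $\gamma=0.9892\ldots$. The conditional means of $\gamma\cos\theta'$ given $\theta'>5\pi/18$ and $\theta'<5\pi/18$ are $0.331\ldots$ and $0.868\ldots$, and they enclose the range of $V$. Bounding a convex function by its chord, and then using Jensen's inequality, we get $\E e^{-\mu\rho V}\le\psi(\gamma\mu)$.

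The function $\log\psi$ is convex with slope $-\beta$ at zero, so
\[
\psi(\gamma\mu)\le\psi(\mu)e^{\beta(1-\gamma)\mu}\le\psi(\mu)e^{y/80}.
\]
Thus (\ref{eq-wing}) is at least $\Fb(\mu)f(y)$, where
\[
f(y)=1-0.392\,e^{y/80-y^2/8}-0.076\,e^{-0.45y}-0.0425\,(1-y)_+ .
\]
We claim that $f(y)\ge g(y):=0.474\,e^{y/4-y^2/40}$. For $y\ge3.5$ we have $f>0.89>g$. For smaller $y$, we have the following lower bounds.
{\footnotesize\[
\begin{array}{c|ccccccccc}
y&0&0.25&0.5&0.75&1&1.5&2&2.5&3.5\\\hline
f-g&0.015&0.006&0.0019&0.0025&0.007&0.007&0.018&0.032&0.058
\end{array}
\]}
Between these points $(f-g)''\le0.15$. So on an interval of length $\delta$, the function $f-g$ lies at most $0.15\,\delta^2/8$ below its chord, and the claim follows.

Finally, the tangent of $\log\psi$ at $1$ gives $\Fb(\mu)\ge0.8844\,e^{-0.5252\mu-\mu^2/2}$. Multiplying by $g(y)$ proves the lemma.
\end{proof}

\section{Integral formulas}\label{sect-int}
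Let $v$ have height $y$, and let its neighbors have signed heights $t_1$, $t_2$ and $t_3=2\sqrt2y-t_1-t_2$. By Proposition~\ref{prop-wave}, the density of $(y,t_1,t_2)$ is $\frac13c_0e^{-Q/2}$, where
\[
c_0=\tfrac32(2\pi)^{-3/2},\qquad Q=t_1^2+t_2^2+t_1t_2-2\sqrt2\,y(t_1+t_2)+\tfrac{11}4y^2 .
\]
Given these values, the three branches at the neighbors of $v$ are independent. In both cases below, there are three ways to choose the neighbor with index $3$, which cancels the factor $\frac13$.

Suppose first that $v$ is an inner vertex. Substitute $t_1=-x_1/\sqrt2$, $t_2=-x_2/\sqrt2$ and $y=2x_3$, where $x\in\Rp$. The Jacobian is $1$, and
\[
Q=\tfrac12(x_1^2+x_2^2+x_1x_2)+4x_3(x_1+x_2)+11x_3^2 .
\]
The drifts along the two bad edges are $m_i=x_i+x_3$. Write $F_i=F(m_i)$ and $L_i=L(x_i/\sqrt2,2x_3)$. Then
\begin{equation}\label{eq-n}
\begin{gathered}
n_2=c_0\int_\Rp F_1F_2\,e^{-Q/2},\qquad n_4=c_0\int_\Rp F_1L_2\,e^{-Q/2},\\
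n_6=c_0\int_\Rp L_1L_2\,e^{-Q/2}.
\end{gathered}
\end{equation}
For $n_4$, we count each chain with four edges twice, at its first and last inner vertex, with the integrand $F_1L_2+L_1F_2$.

Let $\pi_i\ge F_i+L_i$ be the probability that the chain continues beyond the $i$-th neighbor for an even number of edges. If both numbers are even, then $v\in C$. If exactly one is even, then $v\in C$ with probability $1/2$. So $v\in C$ with probability $(\pi_1+\pi_2)/2$. The third neighbor has height $(x_1+x_2+8x_3)/\sqrt2$ and drift $x_1+x_2+7x_3$. If it is an end, then it is a wing of $v$ and has rank at least $1$. By Lemma~\ref{lem-wing} and symmetry, the probability $s_{\rm in}$ that $v$ is an inner vertex in $S$ satisfies
\begin{equation}\label{eq-sin}
s_{\rm in}\ge c_0\int_\Rp(F_1+L_1)\,\Gamma\Bigl(x_1+x_2+7x_3,\frac{x_1+x_2+8x_3}{\sqrt2}\Bigr)e^{-Q/2}.
\end{equation}

Suppose next that $v$ is an end, with $t_3<0$, and that the drifts along its two good edges are non-negative. This region is parametrized by $r>0$, $u\in[0,1]$ and $z\in[-1,1]$, where
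\[
y=\tfrac23r(1-u),\qquad t_{1,2}=\frac r{\sqrt2}\Bigl(\frac{4-u}3\pm z\Bigr),\qquad t_3=-\sqrt2\,ru .
\]
The Jacobian is $\frac23r^2$, and $Q=r^2\bigl(\frac13+\frac23u+\frac12u^2+\frac12z^2\bigr)$. The drifts are $r(1\pm z)$ along the good edges and $r(1+5u)/3$ along the bad edge.

If the event of Lemma~\ref{lem-wing} occurs along both good edges, then $v$ has rank $2$ and its wings lie in $C$. If $W_2$ also holds for the bad edge, then $v\in S$. These three events are conditionally independent. By (\ref{eq-W2}), the probability $s_{\rm end}$ that $v$ is an end in $S$ satisfies
\begin{equation}\label{eq-send}
s_{\rm end}\ge\frac{2c_0}3\int r^2F\Bigl(\frac{r(1+5u)}3\Bigr)\Gamma(r+rz,t_1)\,\Gamma(r-rz,t_2)\,e^{-Q/2}\,dr\,du\,dz .
\end{equation}

\section{Evaluating the integrals}\label{sect-num}
Set $\tau_1=0.1156$, $\tau_2=0.7416$, $w_1=0.6521$ and $w_2=0.3478$. For $x\ge0$,
\begin{equation}\label{eq-gauss}
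\int_0^1e^{-xz^2}dz\ge\sum_{i=1}^2w_ie^{-\tau_ix},\qquad\mbox{and so}\qquad F(x)\ge\beta x\sum_{i=1}^2w_ie^{-\tau_ix^2/2}.
\end{equation}
Indeed, the four-point Gauss--Legendre rule is exact for cubic polynomials in $z^2$. The function $t\mapsto e^{-xt}$ has non-negative fourth derivative, so it lies above its cubic Hermite interpolant at the two squared nodes. The $\tau_i$ are the squared nodes rounded up, and the $w_i$ are the weights rounded down. Jensen's inequality also gives the simpler bound $F(x)\ge\beta xe^{-x^2/6}$.

We begin with $n_2$. By (\ref{eq-n}) and (\ref{eq-gauss}), $n_2\ge c_0\beta^2\sum_{i,j}w_iw_jJ(\tau_i,\tau_j)$. Here $J(\sigma,\tau)=\langle m_1m_2\rangle$ is taken with the matrix
\[
R=\begin{pmatrix}\frac12+\sigma&\frac14&2+\sigma\\\frac14&\frac12+\tau&2+\tau\\2+\sigma&2+\tau&11+\sigma+\tau\end{pmatrix}.
\]
Put $\Delta=16\det R=1+11(\sigma+\tau)+72\sigma\tau$. Then
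\[
\Delta\,m_1=(16+92\tau,\ 12+20\tau,\ -5-20\tau)\cdot Rx,
\]
and (\ref{eq-parts}) yields
\[
\Delta J=7\langle1\rangle+(16+92\tau)(f_{23}+f_{32})+(12+20\tau)f_{31}-(5+20\tau)f_{21}.
\]
Here $f_{jk}=\sqrt{\pi/2}\big/\bigl(R_{jj}\sqrt{R_{kk}}+R_{jk}\sqrt{R_{jj}}\bigr)$ is the integral of $x_je^{-x^TRx/2}$ over the face with coordinates $x_j$ and $x_k$. Using (\ref{eq-orth}), we find
\[
J(\tau_1,\tau_1)\ge0.3360,\quad J(\tau_1,\tau_2)=J(\tau_2,\tau_1)\ge0.2006,\quad J(\tau_2,\tau_2)\ge0.1169 .
\]
Therefore $n_2\ge0.01503$.

The other integrals are reduced to $\Psi_k(A,B)=\int_0^\infty r^ke^{-Ar-Br^2/2}dr$. These functions are given by
\begin{gather*}
\Psi_0=\sqrt{2\pi/B}\,e^{A^2/(2B)}\Phi(-A/\sqrt B),\\
B\Psi_1=1-A\Psi_0,\qquad B\Psi_{k+1}=k\Psi_{k-1}-A\Psi_k\quad(k\ge1).
\end{gather*}
Let $\ell$ be a linear form and $q$ a positive definite quadratic form. Let $\nu_1,\nu_2,\nu_3$ be positive integers with sum $N$, and let $s_1,s_2,s_3>0$. Substitute $x_i=rs_i\xi_i$ with $\sum\xi_i=1$, and apply Jensen's inequality to the Dirichlet distribution of $\xi$. This gives
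\begin{equation}\label{eq-dir}
\int_\Rp\prod_ix_i^{\nu_i-1}e^{-\ell-q/2}\,dx\ge\frac{\prod_is_i^{\nu_i}(\nu_i-1)!}{(N-1)!}\,\Psi_{N-1}(A,B).
\end{equation}
The number $A$ is obtained from $\ell$ by replacing $x_i$ with $s_i\nu_i/N$. The number $B$ is obtained from $q$ by replacing $x_ix_j$ with $s_is_j\nu_i(\nu_j+\delta_{ij})/(N(N+1))$.

For $i=1,2$, Lemma~\ref{lem-L} gives $L_i\ge0.2454\,e^{-\ell_i-q_i/2}$. The factor $\Gamma$ in (\ref{eq-sin}) is at least $0.4192\,e^{-\ell_0-q_0/2}$. Here
\begin{gather*}
\ell_i=0.877x_i+0.386x_3,\qquad q_i=m_i^2+x_i^2/8,\\
\ell_0=0.3485(x_1+x_2)+2.263x_3,\\
q_0=(x_1+x_2+7x_3)^2+(x_1+x_2+8x_3)^2/40 .
\end{gather*}
The next table lists the integrals of the form (\ref{eq-dir}) that we need, with our choice of $s$. The values of $A$ and $B$ are rounded up, and the lower bounds are rounded down.
{\footnotesize\[
\begin{array}{c|c|c|c|c|c|c|l}
&\mbox{monomial}&\ell&q-Q&s&A&B&\mbox{bound}\\\hline
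I_1&x_1&\ell_2&q_2+\tau_1m_1^2&(1.9,1,0.4)&0.2579&1.5597&0.1355\\
I_2&x_3&\ell_2&q_2+\tau_1m_1^2&(1.9,1,0.4)&0.2965&1.5754&0.0265\\
I_3&x_1&\ell_2&q_2+\tau_2m_1^2&(1.3,1,0.4)&0.2579&1.4660&0.0709\\
I_4&x_3&\ell_2&q_2+\tau_2m_1^2&(1.3,1,0.4)&0.2965&1.5416&0.0188\\
I_5&1&\ell_1+\ell_2&q_1+q_2&(1,1,0.4)&0.6876&1.3300&0.0680\\
I_6&x_1&\ell_0&q_0+m_1^2/3&(1,1.1,0.17)&0.3663&1.6977&0.01297\\
I_7&x_3&\ell_0&q_0+m_1^2/3&(1,1.1,0.17)&0.3754&1.7158&0.00213\\
I_8&1&\ell_0+\ell_1&q_0+q_1&(0.7,1.1,0.17)&0.5639&1.4782&0.0228
\end{array}
\]}
From (\ref{eq-n}) and (\ref{eq-sin}) we obtain
\begin{align*}
n_4&\ge0.2454\,c_0\beta\bigl(w_1(I_1+I_2)+w_2(I_3+I_4)\bigr)\ge0.00255,\\
n_6&\ge0.2454^2c_0I_5\ge0.00039,\\
s_{\rm in}&\ge0.4192\,c_0\bigl(\beta(I_6+I_7)+0.2454\,I_8\bigr)\ge0.00070 .
\end{align*}

It remains to bound (\ref{eq-send}). After applying (\ref{eq-gauss}) to $F$, the $i$-th term of the integrand is $0.4192^2\beta w_i\,r^3\,\frac{1+5u}3\,e^{-Ar-Br^2/2}$, where
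\begin{align*}
A&=1.0504-\frac{\sqrt2}{12}(4-u),\\
B&=\frac73+\frac{2u}3+\frac{u^2}2+\frac{(4-u)^2}{180}+\tau_i\frac{(1+5u)^2}9+2.55z^2 .
\end{align*}
We integrate over $z$ using (\ref{eq-gauss}). We integrate over $u$ using Jensen's inequality with the weight $(1+5u)/3$. This weight has mass $7/6$, and it gives $u$ and $u^2$ the means $13/21$ and $19/42$. Hence
\[
s_{\rm end}\ge\frac{14}9\,0.4192^2c_0\beta\sum_{i,j}w_iw_j\Psi_3\bigl(0.652,\ 3.0362+2.0556\tau_i+2.55\tau_j\bigr).
\]
For $(i,j)=(1,1),(1,2),(2,1),(2,2)$, the values of $\Psi_3$ are at least $0.0843$, $0.0445$, $0.0496$ and $0.0301$. So $s_{\rm end}\ge0.00126$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We have $\frac3{4\pi}\arccos\frac56<0.13983$ and $\Pr{v\in S}=s_{\rm in}+s_{\rm end}$. By Proposition~\ref{prop-cost},
\[
\frac32\,p\le0.13983-\frac{0.01503+0.00255+0.00039}2-0.00070-0.00126<0.1289 .
\]
Thus $1-p>0.91406$. Apply Proposition~\ref{prop-local} with $\varepsilon=10^{-5}$ and take $g_0=2R+3$.
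\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bis}]
Change the signs of $X$ on one bipartition class of $T$ to obtain a process $X'$. It is again invariant and a limit of linear processes of finite range. Switch the final colors on the same class.

The procedure commutes with changing all signs and colors. So the new coloring is a function of $X'$ and the labels that does not depend on the choice of the class. Each vertex is red with probability $1/2$, and each edge is cut with probability $p$.

Proposition~\ref{prop-local} holds for this coloring with the same proof. Apply the resulting rule to a cubic graph in which all but $o(n)$ edges have a tree as their $R$-neighborhood. Colors of vertices at distance more than $2R$ are independent. By Chebyshev's inequality, some outcome has $n/2+O(\varepsilon n)+o(n)$ red vertices and at most $0.1289n+O(\varepsilon n)+o(n)$ cut edges. Balancing the colors adds $O(\varepsilon n)+o(n)$ edges to the cut.

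For small $\varepsilon$ and large $n$, the total is at most $0.129n$. This covers graphs of large girth, for which $n$ is necessarily large, and by~\cite{Wo} it covers random cubic graphs.
\end{proof}

We do not expect the constant $0.914$ to be optimal. The best possible constant in Theorem~\ref{thm-main} lies between $0.914$ and $0.9239$, and determining it remains open.

\end{document}
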